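\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{On the degrees in the on-line nearest neighbour tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drop independent uniform points into a $d$-dimensional torus, and join each to the nearest of its predecessors. Let $\rho_k$ be the limiting proportion of vertices of degree at least $k$. We prove that $\rho_k$ lies between two constant multiples of $\e^{-\mu_d k}$, where $\log 2<\mu_d<1$, $\mu_1=\log(1+\sqrt2)$, and $\mu_d\to\log 2$ as $d\to\infty$. This confirms conjectures of Jordan and Wade. We also show that the maximal degree after $n$ steps is almost surely $\mu_d^{-1}\log n+O(\log\log n)$.
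\end{abstract}

\section{Introduction}

Place independent uniform points one by one in the flat $d$-dimensional torus, and join each new point to the nearest of the earlier ones. The resulting \emph{on-line nearest neighbour tree} goes back at least to Steele \cite{Steele}, and it is a limiting case of the network model of Fabrikant, Koutsoupias and Papadimitriou \cite{FKP}. How rare are the vertices of large degree? How large is the maximal degree? If each vertex chooses its parent uniformly instead, we get the random recursive tree, for which the answers are classical. There the proportion of vertices of degree at least $k$ tends to $2^{1-k}$, and the maximal degree is asymptotic to $\log n/\log 2$ \cite{DL}.

In \cite{BBBCR} Berger, Bollob\'as, Borgs, Chayes and Riordan obtained exponential bounds for the degree distribution of the geometric tree. Jordan and Wade \cite{JW} proved that the proportion of vertices of degree at least $k$ converges to a number $\rho_k$ depending only on $k$ and $d$. They allow any density which is bounded away from zero and infinity on a convex body. They also showed that
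\[
0<\liminf_{k\to\infty}\frac{-\log\rho_k}{k}\le\limsup_{k\to\infty}\frac{-\log\rho_k}{k}\le 1,
\]
with an explicit lower bound which tends to $0$ as $d\to\infty$. They conjectured that the limit $\mu_d$ exists, and that $\mu_d\to\log2$ as $d\to\infty$. They also recorded the suggestion of \cite{BBBCR} that $\mu_d$ might be $1$, but expected it to differ from both $1$ and $\log 2$ in every dimension. Later Lichev and Mitsche \cite{LM} proved concentration for the degree counts, and showed that the maximal degree has order $\log n$. Casse \cite{Casse} computed the mean number of siblings, which is a second moment of the degree, and showed that it approaches the value for the recursive tree as $d\to\infty$. To our knowledge the existence of $\mu_d$, and the constant in the maximal degree, have remained open.

Our starting point is the work of Kevei and V\'igh \cite{KV} on T\'oth's diminishing process, a nested sequence of random convex bodies; see also \cite{AKV}. They bound such a sequence in the stochastic order by simpler self-similar processes, which behave as minima of iid variables. They also discard the steps in which nothing changes, and are left with a stick-breaking recursion. The Voronoi cell of a fixed vertex is a nested sequence of random convex bodies too, and the children of the vertex are exactly the points which land in the current cell. We apply the same two ideas to this cell.

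In Section \ref{sect:cell} we set up the cell process and bound it by processes restarted from balls. Section \ref{sect:one} treats the line, where the critical value $1+\sqrt2$ can be computed. In Section \ref{sect:exp} we prove that $\mu_d$ exists, and that it determines $\rho_k$ up to a constant factor. In Section \ref{sect:bounds} we show that $\log2<\mu_d<1$ and that $\mu_d\to\log 2$, which establishes all the above predictions of Jordan and Wade. Section \ref{sect:max} gives the asymptotics of the maximal degree.

\section{The cell process}\label{sect:cell}

Unless stated otherwise, $c$ and $C$ are positive finite constants depending only on $d$, which may change from line to line. Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and put $B_x=B(x,|x|)$. We normalize the Lebesgue measure $\lambda$ so that $\lambda(B(x,r))=r^d$.

Let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $\lambda(\d x)\,\d t$. The second coordinate is the arrival time, and $(\F_t)$ is the natural filtration. The Voronoi cell of the origin at time $t$ is
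\[
K_t=\{x:\ \Pi\cap(B_x\times(0,t])=\emptyset\}=\bigcap_{(y,s)\in\Pi,\ s\le t}\{x:\ |x|\le|x-y|\}.
\]
These convex bodies decrease in $t$. Let $r_t$ and $R_t$ be the radii of the largest closed ball centered at $0$ inside $K_t$, and of the smallest one containing $K_t$.

A point $(x,t)\in\Pi$ is a \emph{child} if $\Pi\cap(B_x\times(0,t))=\emptyset$. Write $N(s,t]$ for the number of children arriving in $(s,t]$. By the Mecke formula \cite[Chapter 4]{LP},
\begin{equation}\label{eq:mean}
\E N(s,t]=\int_s^t\int\e^{-u|x|^d}\lambda(\d x)\,\d u=\log(t/s).
\end{equation}
The map $\Theta_s(x,t)=(\e^{s/d}x,\e^{-s}t)$ preserves both the law of $\Pi$ and the property of being a child. The restrictions of $\Pi$ to the time intervals $(\e^j,\e^{j+1}]$, $j\in\mathbb Z$, are iid after this rescaling, so $\Theta_1$ is ergodic. In particular, there are a.s.\ infinitely many children after time $1$. Let $T_k$ be the arrival time of the $k$th of them, and put $T_0=1$.

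The number $\rho_k$ is the probability that the origin has degree at least $k$ in the local limit of the tree \cite{JW,LM}. This limit is the tree built on a homogeneous Poisson process with iid uniform arrival times in $(0,1)$, to which the origin is added with its own uniform arrival time. This description is the only earlier result on the tree that we use. The origin has one parent, so by scaling
\begin{equation}\label{eq:rho}
\rho_{k+1}=\int_0^1\p\{N(s,1]\ge k\}\,\d s=\E\frac1{T_k}=:u_k,\qquad k\ge0.
\end{equation}
Equivalently, $u_k=\p\{D\ge k\}$, where $D=N(1,H]$, and $H$ is independent of $\Pi$ with $\p\{H>t\}=1/t$ for $t\ge1$.

The first lemma collects three elementary facts. Its proof is in the Appendix.

\begin{lemma}\label{lemma:basic}
\begin{itemize}
\item[(i)] For $t,v>0$ we have $\p\{(2r_t)^d>v\}=\e^{-tv}$ and $\p\{R_t^d>v\}\le C\e^{-2^{-d}tv}$.
\item[(ii)] For each $r>0$, at most $5^d$ children $(x,t)$ satisfy $r\le|x|\le2r$.
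\item[(iii)] Let $N$ be the number of children in a fixed space-time region, and let $Q$ be a space-time set of measure $m<\infty$. Then for integer $k$ and $z\ge1$
\[
\p\{N\ge k\}\le\sum_{j\ge0}\frac{m^j}{j!}\,\p\{N\ge k-j,\ \Pi\cap Q=\emptyset\},
\]
and $\E z^N\le\e^{mz}\,\E[z^N;\ \Pi\cap Q=\emptyset]$.
\end{itemize}
\end{lemma}

We now restart the process from a ball. For $s\ge0$ and $r>0$, call $(x,t)\in\Pi$ an \emph{$(s,r)$-child} if $t>s$, $|x|\le r$ and $\Pi\cap(B_x\times(s,t))=\emptyset$. Let $\xi_l$ be the arrival time of the $l$th $(0,1)$-child, with $\xi_0=0$. By scaling, the arrival time of the $l$th $(s,r)$-child has the law of $s+r^{-d}\xi_l$, and it is independent of $\F_s$. Put
\[
f_l=\E\frac1{1+\xi_l},\qquad a_k=\E\min\{T_k^{-1},r_{T_k}^d\},\qquad b_k=\E\max\{T_k^{-1},R_{T_k}^d\}.
\]
We have $0<a_k\le b_k<\infty$, by Lemma \ref{lemma:basic} (i).

\begin{lemma}\label{lemma:restart}
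For all $k,l\ge0$ we have $a_kf_l\le u_{k+l}\le b_kf_l$.
\end{lemma}

\begin{proof}
Every $(s,r_s)$-child is a child, and every child arriving after $s$ is an $(s,R_s)$-child. We apply this at the stopping time $s=T_k$. By the strong Markov property, conditionally on $\F_{T_k}$,
\[
T_k+R_{T_k}^{-d}\,\xi\ \le_{\mathrm{st}}\ T_{k+l}\ \le_{\mathrm{st}}\ T_k+r_{T_k}^{-d}\,\xi,
\]
where $\xi$ is an independent copy of $\xi_l$, and $\le_{\mathrm{st}}$ is the stochastic order. For $T,y>0$ we have $\min\{T,y\}(1+\xi)\le T+y\xi\le\max\{T,y\}(1+\xi)$. Taking reciprocals and expectations gives the statement.
\end{proof}

\section{One dimension}\label{sect:one}

On the line the two endpoints of the cell are independent running minima, and this makes an exact computation possible.

\begin{theorem}\label{thm:one}
Let $d=1$. Then $\E z^D$ is finite for $1<z<1+\sqrt2$, and infinite for $z>1+\sqrt2$.
\end{theorem}

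\begin{proof}
In this proof the constants may depend on $z$ and $z'$. Let $N^+_t$ count the children in the positive half-line which arrive in $(1,t]$. The two half-lines are independent, so
\begin{equation}\label{eq:twosides}
\E z^D=\int_1^\infty t^{-2}\big(\E z^{N_t^+}\big)^2\,\d t.
\end{equation}
Let $A_t=\lambda((0,y))$, where $y$ is the smallest positive point present at time $t$. Then $tA_t$ is standard exponential. The process $A_t$ jumps at rate $A_t$, and its successive jumps multiply it by iid uniform variables on $(0,1)$. A jump with factor $V$ produces a child if and only if $V\le1/2$, and every positive child arises in this way.

For $z>1$ define $\alpha=\alpha(z)>0$ by $z=1+\alpha2^{1+\alpha}$. Then
\[
\E\big[z^{\ind\{V\le1/2\}}V^\alpha\big]=\frac{1+(z-1)2^{-1-\alpha}}{1+\alpha}=1.
\]
So each jump multiplies $z^{N_t^+}A_t^\alpha$ by an independent bounded factor with mean one. After time $1$ the jump rate is at most $A_1$. Hence this process is a martingale for $t \ge 1$, and
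\begin{equation}\label{eq:mart}
\E\big[z^{N_t^+}A_t^\alpha\big]=\E A_1^\alpha=\Gamma(1+\alpha).
\end{equation}
Lemma \ref{lemma:basic} (iii), with $Q=(0,2/t)\times(0,t]$ and $m=1$, now yields
\[
\E z^{N_t^+}\le\e^z\,\E\big[z^{N_t^+};\ A_t\ge1/t\big]\le\e^z\,\Gamma(1+\alpha)\,t^\alpha .
\]
The function $\alpha$ is increasing and $\alpha(1+\sqrt2)=1/2$. Thus (\ref{eq:twosides}) is finite for $z<1+\sqrt2$.

Next take $z=1+\sqrt2$ and $z'=z^p$ with $p>1$, and let $1/p+1/q=1$. H\"older's inequality in (\ref{eq:mart}) gives
\[
\Gamma(3/2)\le\big(\E (z')^{N_t^+}\big)^{1/p}\big(\E A_t^{q/2}\big)^{1/q}=Ct^{-1/2}\big(\E (z')^{N_t^+}\big)^{1/p}.
\]
Therefore $\E (z')^{N_t^+}\ge ct^{1/2}$, and (\ref{eq:twosides}) diverges at $z'$.
\end{proof}

\section{The exponent}\label{sect:exp}

Now let $d$ be arbitrary. Lemma \ref{lemma:restart} makes $(u_k)$ nearly multiplicative, provided that $a_k$ and $b_k$ are comparable to $u_k$. So we must show that the cell keeps its usual size on the rare event that many children arrive early. For the inner radius this follows from Lemma \ref{lemma:basic} (iii). For the outer radius we use the next estimate, which is proved in the Appendix.

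\begin{lemma}\label{lemma:outer}
Suppose that $0\le\mu<\infty$ and $u_k\le C_0\e^{-\mu k}$ for all $k\ge0$. Then $b_k^2\le C_1u_k\e^{-\mu k}$ for all $k\ge1$, where $C_1$ depends only on $d$, $\mu$ and $C_0$.
\end{lemma}

\begin{theorem}\label{thm:exp}
For each $d\ge1$ there is a number $\mu_d\in[0,\infty)$ such that
\[
c\,\e^{-\mu_dk}\le\rho_k\le C\e^{-\mu_dk},\qquad k\ge1.
\]
In particular $-k^{-1}\log\rho_k\to\mu_d$. Moreover, $\mu_1=\log(1+\sqrt2)$.
\end{theorem}

\begin{proof}
Define $\mu$ by $\e^{-\mu}=\limsup_n u_n^{1/n}$; clearly $\mu\ge0$. Lemma \ref{lemma:restart} with $k=0$ gives $a_0f_l\le u_l\le b_0f_l$. Substituting this back into the lemma, we get
\[
\frac{a_k}{b_0}\,u_l\le u_{k+l}\le\frac{b_k}{a_0}\,u_l .
\]
Thus $(a_k/b_0)^j\le u_{jk}\le(b_k/a_0)^j$ for all $j$. Since $(u_n)$ is decreasing, it follows that
\begin{equation}\label{eq:ab}
a_k\le b_0\e^{-\mu k}\quad\text{and}\quad b_k\ge a_0\e^{-\mu k},\qquad k\ge0.
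\end{equation}
As $a_1>0$, we have $\mu<\infty$.

The set $Q_t=B(0,2t^{-1/d})\times(0,t]$ has measure $2^d$. If $T_k\le t$ and $\Pi\cap Q_t=\emptyset$, then $r_{T_k}^d\ge r_t^d\ge1/t$. Hence
\[
a_k=\int_1^\infty t^{-2}\,\p\{T_k\le t,\ r_{T_k}^d\ge1/t\}\,\d t\ge\int_1^\infty t^{-2}\,\p\{N(1,t]\ge k,\ \Pi\cap Q_t=\emptyset\}\,\d t .
\]
Also $u_k=\int_1^\infty t^{-2}\,\p\{N(1,t]\ge k\}\,\d t$. Lemma \ref{lemma:basic} (iii) and (\ref{eq:ab}) therefore give
\[
u_k\le\sum_{j\ge0}\frac{2^{dj}}{j!}\,a_{\max\{k-j,0\}}\le b_0\exp(2^d\e^\mu)\,\e^{-\mu k}.
\]
This is the upper bound, and it allows us to apply Lemma \ref{lemma:outer}. Together with (\ref{eq:ab}) we obtain
\[
a_0^2\e^{-2\mu k}\le b_k^2\le Cu_k\e^{-\mu k},\qquad k\ge1,
\]
which is the lower bound. By (\ref{eq:rho}) the first statement holds with $\mu_d=\mu$. Finally, $\e^{\mu_d}$ is the radius of convergence of $\E z^D$, so the value of $\mu_1$ follows from Theorem \ref{thm:one}.
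\end{proof}

\section{The size of the exponent}\label{sect:bounds}

\subsection{The lower bound}

Consider the binomial moments $\beta_m=\E\binom Dm$, $m\ge1$. For the recursive tree they all equal $1$. Since $\beta_m=\sum_{k\ge m}\binom{k-1}{m-1}u_k$, and $\beta_1=\E\log H=1$ by (\ref{eq:mean}), Theorem \ref{thm:exp} shows that $\mu_d>0$ and
\begin{equation}\label{eq:beta}
c\,(\e^{\mu_d}-1)^{-m}\le\beta_m\le C(\e^{\mu_d}-1)^{-m}.
\end{equation}

We derive a formula for $\beta_m$ which involves only the arrival times of the $m$ selected children. Take points $(x_i,t_i)$ with $1<t_1<\dots<t_m$, and put $F_i=\bigcup_{j>i}B_{x_j}$. When they are added to $\Pi$, they are all children if and only if $x_i\notin F_i$ for each $i$ and $\Pi$ avoids $\bigcup_iB_{x_i}\times(0,t_i)$. The latter set has measure $\sum_it_i\lambda(B_{x_i}\setminus F_i)$. Define
\[
\nu_{F,t}(\d x)=t\,\ind\{x\notin F\}\,\e^{-t\lambda(B_x\setminus F)}\lambda(\d x).
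\]
The multivariate Mecke formula \cite[Chapter 4]{LP}, with $\p\{H\ge t_m\}=1/t_m$, gives
\begin{equation}\label{eq:mecke}
\beta_m=\int_{1<t_1<\dots<t_m}\Big[\int\prod_{i=1}^m\nu_{F_i,t_i}(\d x_i)\Big]\frac1{t_m}\prod_{i=1}^m\frac{\d t_i}{t_i}.
\end{equation}
The outer measure is a probability measure. Under it the ratios $t_{i-1}/t_i$ are iid uniform on $(0,1)$, where $t_0=1$.

The next lemma shows that $\nu_{F,t}$ is a subprobability measure. Its proof uses the classical two-point symmetrization \cite{BT}.

\begin{lemma}\label{lemma:reflect}
Let $F$ be a finite, possibly empty, union of balls $B_y$, and let $t>0$. Put $Z=t\lambda(F)$ and $v(x)=t\lambda(B_x\setminus F)$. Then
\begin{itemize}
\item[(i)] $\nu_{F,t}(\R^d)\le1-g(Z)$, where $g(Z)=\frac12(1-\e^{-Z/2})\,\e^{-2^dZ}$;
\item[(ii)] $\int v\,\d\nu_{F,t}\le2$, and $\nu_{F,t}\{v\le\varepsilon\}\le\varepsilon$ for every $\varepsilon>0$.
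\end{itemize}
\end{lemma}

\begin{proof}
Put $v_0(x)=t\lambda(B(0,|x|)\setminus F)$. We claim that $v(x)\ge v_0(x)$ for $x\notin F$, $x\ne0$. Let $\sigma$ be the reflection in the perpendicular bisector of the segment $[0,x]$. It maps $B_x\setminus B(0,|x|)$ onto $B(0,|x|)\setminus B_x$, and the first of these sets lies on the side of $x$. If $B_y$ is one of the balls forming $F$, then $|x-y|\ge|y|$, so $y$ lies on the side of the origin. Hence $|\sigma w-y|\le|w-y|$ for every $w$ on the side of $x$. For such $w$, therefore, $w\in F$ implies $\sigma w\in F$. It follows that $\lambda(F\cap B_x)\le\lambda(F\cap B(0,|x|))$, which is the claim.

The function $r\mapsto\lambda(B(0,r)\setminus F)$ increases continuously from $0$ to $\infty$. So $v_0$ maps the restriction of $t\lambda$ to the complement of $F$ onto the Lebesgue measure on $(0,\infty)$. Part (ii) follows, since $v\e^{-v}\le\e^{-v/2}\le\e^{-v_0/2}$ and $\{v\le\varepsilon\}\subset\{v_0\le\varepsilon\}$ outside $F$. We also get
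\begin{equation}\label{eq:defect}
1-\nu_{F,t}(\R^d)=\int_{\R^d\setminus F}t\,(\e^{-v_0}-\e^{-v})\,\d\lambda,
\end{equation}
where the integrand is nonnegative.

Each ball $B_y\subset F$ has $|y|^d\le\lambda(F)$, so $F\subset B(0,2\lambda(F)^{1/d})$. Suppose that $t|x|^d>2^dZ$. Then $\pm x\notin F$, and
\[
v_0(x)=t|x|^d-Z,\qquad v(x)=v_0(x)+Z-t\lambda(F\cap B_x).
\]
The balls $B_x$ and $B_{-x}$ are disjoint. Thus $v\ge v_0+Z/2$ at one of the points $\pm x$ at least. Hence (\ref{eq:defect}) is at least
\[
\frac12(1-\e^{-Z/2})\int_{t|x|^d>2^dZ}t\,\e^{-t|x|^d}\lambda(\d x)=g(Z). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For every $d\ge1$ we have $\mu_d>\log2$.
\end{theorem}

\begin{proof}
By (\ref{eq:beta}) it is enough to prove that $\beta_m\to0$. By scaling, the bracket in (\ref{eq:mecke}) depends only on the ratios of the times. Reading the indices backwards, we can therefore interpret $\beta_m$ as a survival probability in the following chain.

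Start with $F=\emptyset$ and $t=1$. In each step choose $x$ according to $\nu_{F,t}$, and kill the chain with the remaining probability. If it survives, replace $(F,t)$ by $(F\cup B_x,Vt)$, where $V$ is a new uniform variable on $(0,1)$. Let $S_m$ be the event of surviving $m$ steps. Then $\beta_m=\p\{S_m\}$.

Let $Z_m$ be the value of $t\lambda(F)$ after $m$ steps, and let $v_m$ be the value of $v(x)$ in step $m$. On $S_m$ we have the perpetuity recursion
\[
Z_m=V_m(Z_{m-1}+v_m),\qquad Z_0=0 .
\]
Lemma \ref{lemma:reflect} (ii) gives $\E[Z_m;S_m]\le\frac12(\E[Z_{m-1};S_{m-1}]+2)$, so $\E[Z_m;S_m]\le2$ for all $m$. Thus $\p\{S_m,\ Z_m>1/\varepsilon\}\le2\varepsilon$ for $0<\varepsilon<1$. Since $Z_m\ge V_mv_m$, the same lemma gives $\p\{S_m,\ Z_m<\varepsilon^2\}\le2\varepsilon$ for $m\ge1$. By part (i),
\[
\beta_m-\beta_{m+1}\ge\E[g(Z_m);S_m]\ge(\beta_m-4\varepsilon)\min_{\varepsilon^2\le Z\le1/\varepsilon}g(Z).
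\]
The minimum is positive, and $(\beta_m)$ is decreasing. Hence $\lim\beta_m\le4\varepsilon$ for every $\varepsilon$.
\end{proof}

\subsection{The upper bound}

If $\mu_d$ were at least $1$, the number of children would stay within bounded distance of its mean. Bounded fluctuations force a point process on the line to have a periodic factor, as shown by Aizenman, Goldstein and Lebowitz \cite{AGL}. We give a direct version of this argument.

\begin{theorem}\label{thm:upper}
For every $d\ge1$ we have $\mu_d<1$.
\end{theorem}

\begin{proof}
Suppose that $\mu_d\ge1$, and put $X_s=N(1,\e^s]-s$ for $s\ge0$. Then $\E X_s=0$ by (\ref{eq:mean}), and $X_{a+s}=X_a+X_s\circ\Theta_a$. For $x\ge0$ and $k=\lceil s+x\rceil$, Markov's inequality and Theorem \ref{thm:exp} give
\[
\p\{X_s\ge x\}=\p\{T_k\le\e^s\}\le\e^su_k\le C\e^{-x}.
\]
So the variables $\e^{X_s/3}$ are bounded in $L^2$, and so are their averages
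\[
G_n=\frac1n\int_0^n\e^{X_s/3}\,\d s .
\]
Let $G\ge0$ be a weak limit in $L^2$ along a subsequence. Jensen's inequality gives $\E G_n\ge1$, and hence $\E G\ge1$.

For fixed $a>0$ we have
\[
G_n\circ\Theta_a=\e^{-X_a/3}\,\frac1n\int_a^{n+a}\e^{X_s/3}\,\d s,
\]
and $\e^{-X_a/3}\le\e^{a/3}$. Thus $G_n\circ\Theta_a-\e^{-X_a/3}G_n\to0$ in $L^2$. Passing to the weak limit, we get $G\circ\Theta_a=\e^{-X_a/3}G$ a.s.

Let $\psi=\exp(6\pi\mathrm{i}\log G)$ when $G>0$, and $\psi=0$ otherwise. Since $X_a+a$ is an integer, $\psi\circ\Theta_a=\e^{2\pi\mathrm{i}a}\psi$ a.s. Taking $a=1$ and using the ergodicity of $\Theta_1$, we see that $\psi$ is constant. Taking $a=1/2$, we see that this constant is $0$. So $G=0$ a.s., which contradicts $\E G\ge1$.
\end{proof}

\subsection{High dimensions}

\begin{theorem}\label{thm:high}
There is an absolute constant $C$ such that $0<\mu_d-\log2\le C\cdot0.95^d$ for all $d$. In particular, $\mu_d\to\log2$ as $d\to\infty$.
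\end{theorem}

\begin{proof}
In this proof $C$ is absolute. By Theorems \ref{thm:lower} and \ref{thm:upper} we only need the upper bound, and only for large $d$. Put $\delta=0.95^d$.

In (\ref{eq:mecke}) we use the bound $\nu_{F,t}(\d x)\ge\ind\{x\notin F\}\,t\,\e^{-t|x|^d}\lambda(\d x)$. It gives
\[
\beta_m\ge\p\{x_i\notin B_{x_j}\text{ for all }1\le i<j\le m\}.
\]
Here the $2m$ variables $\log(t_i/t_{i-1})$ and $t_i|x_i|^d$ are independent standard exponentials. The directions $x_i/|x_i|$ are uniform, and independent of each other and of these variables.

With probability at least $(1-3\delta)^m$ we have, for every $i$,
\[
\log(t_i/t_{i-1})\ge\delta\quad\text{and}\quad\delta\le t_i|x_i|^d\le1/\delta.
\]
Condition on times and norms with this property. Then for $i<j$
\[
\frac{|x_i|}{2|x_j|}\ge\frac12\big(\delta^2\e^{(j-i)\delta}\big)^{1/d}\ge0.45\,\e^{(j-i)\delta/d}.
\]
The event $x_i\in B_{x_j}$ means that the cosine of the angle between $x_i$ and $x_j$ exceeds $|x_i|/(2|x_j|)$. This is impossible when $j-i\ge d/\delta$. Otherwise it requires the cosine to exceed $0.45$.

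For a unit vector $w$ and $0<h\le1/\sqrt2$, the cap $\{u:|u|=1,\ \langle u,w\rangle\ge h\}$ has normalized measure at most $(1-h^2)^{d/2}$. Indeed, the convex hull of the cap and the origin lies in the closed ball with center $hw$ and radius $\sqrt{1-h^2}$. For $h=0.45$ this bound is at most $0.9^d$.

Now reveal the directions in the order $j=1,\dots,m$. Each violates one of the conditions with conditional probability at most
\[
\frac d\delta\,0.9^d=d\Big(\frac{0.9}{0.9025}\Big)^d\delta\le C\delta .
\]
Therefore $\beta_m\ge(1-C\delta)^m$ for all $m$. Letting $m\to\infty$ in (\ref{eq:beta}), we obtain $\e^{\mu_d}-1\le(1-C\delta)^{-1}$.
\end{proof}

\section{The maximal degree}\label{sect:max}

We return to the finite tree. Let $\Delta_n$ be the maximal degree of the tree on the first $n$ points of the torus.

\begin{theorem}\label{thm:max}
For every $d\ge1$, almost surely
\[
\Delta_n=\frac{\log n}{\mu_d}+O(\log\log n).
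\]
In particular, for $d=1$ we have $\Delta_n/\log n\to1/\log(1+\sqrt2)$ a.s.
\end{theorem}

\begin{proof}
Write $\mu=\mu_d$. The size of the torus is irrelevant, so take $\T=\R^d/10\mathbb Z^d$. Let the points arrive as a Poisson process on $\T\times(0,\infty)$ with intensity $\lambda(\d x)\,\d t$, and let $\Delta(t)$ be the maximal degree at time $t$. The function $\Delta(t)$ is increasing, and the number of points at time $t$ is a.s.\ asymptotic to $\lambda(\T)t$. So it suffices to prove that $\Delta(t)=\mu^{-1}\log t+O(\log\log t)$ a.s.\ along $t=2^j$.

\smallskip
\textbf{The upper bound.} Consider a vertex arriving at time $s$. Its children at distance greater than $1$ from it are at distance greater than $1$ from each other, so their number is at most $C$. Its children within distance $1$ are determined by the points within distance $2$, where the torus agrees with $\R^d$. Including the edge to the parent, its degree at time $t$ is thus stochastically at most $N(s,t]+C$. By the Mecke formula, (\ref{eq:rho}) and Theorem \ref{thm:exp},
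\[
\p\{\Delta(t)\ge k+C\}\le\lambda(\T)\int_0^t\p\{N(s,t]\ge k\}\,\d s=\lambda(\T)\,t\,u_k\le Ct\e^{-\mu k}.
\]
For $k=\lceil(\log t+2\log\log t)/\mu\rceil$ this is summable along $t=2^j$.

\smallskip
\textbf{The lower bound.} Let $t$ be large and $k=\lfloor(\log t-3\log\log t)/\mu\rfloor$. By Lemma \ref{lemma:restart} and Theorem \ref{thm:exp},
\[
c\,\e^{-\mu k}\le f_k\le\sum_{i\ge0}2^{1-i}\,\p\{\xi_k\le2^i\}.
\]
If $C$ is large enough, the terms with $2^i>C\e^{\mu k}$ contribute at most half of the left side. There are $O(k)$ other terms. Hence there is a $y\in[1,C\e^{\mu k}]$ such that
\[
\p\{\xi_k\le y\}\ge c\,y\,\e^{-\mu k}/k .
\]
Put $r=(2y/t)^{1/d}$ and $s=r^{-d}$. Then $r<1$ and $s+r^{-d}y\le t$. We can place at least $ct/y$ disjoint balls of radius $3r$ in $\T$.

Call such a ball $B(w,3r)$ \emph{successful} if the following two conditions hold.
\begin{itemize}
\item[(a)] At time $s$ it contains exactly one point $x_0$, and $x_0\in B(w,r)$.
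\item[(b)] With $x_0$ in the role of the origin, $k$ of the $(s,r)$-children arrive by time $t$.
\end{itemize}
Condition (a) has probability $\e^{-3^d}$. Given (a), condition (b) has probability at least $\p\{\xi_k\le y\}$. Since $B(x_0,2r)\subset B(w,3r)$, success depends only on the points in the ball, and the points counted in (b) are children of $x_0$ in the tree. The balls are independent, so
\[
\p\{\Delta(t)<k\}\le\exp\big(-c\,t\,\e^{-\mu k}/k\big)\le\exp(-c\log^2t).
\]
This is also summable along $t=2^j$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Concluding remarks}

By Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:max}, in every dimension the maximal degree exceeds $\log n$ by a constant factor, and falls short of its value for the recursive tree by a constant factor. We have proved Theorem \ref{thm:max} only on the torus. In a convex body the vertices close to the boundary would need a separate argument.

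Some finer questions remain open. We expect that $\e^{\mu_dk}\rho_k$ converges, that $\Delta_n-\mu_d^{-1}\log n$ is tight, and that $\mu_d$ decreases with $d$. The base $0.95$ in Theorem \ref{thm:high} is not optimized. The computation of the second moment in \cite{Casse} suggests that the correct base is $\sqrt3/2$.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lemma:basic}]
(i) The distance from the origin to the nearest point present at time $t$ is $2r_t$, which gives the first formula. For the second, fix finitely many unit vectors $w_i$ such that every unit vector is within distance $1/2$ of one of them. If $R_t>r$, then $K_t$ contains a point $x$ with $|x|=r$. The ball $B_x$ is empty at time $t$, and it contains one of the balls $B(rw_i,r/2)$. Each of these is empty with probability $\exp(-t(r/2)^d)$.

(ii) If the child at $x'$ arrives after the child at $x$, then $|x-x'|\ge|x'|$. So the balls of radius $r/2$ around the children in question are disjoint. They all lie in $B(0,5r/2)$.

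(iii) Let $J$ be the number of points in $Q$, and let $N'$ be the value of $N$ for the configuration $\Pi\setminus Q$. A child outside $Q$ remains a child when the points in $Q$ are deleted, so $N\le N'+J$. The variable $J$ is Poisson with mean $m$ and independent of $N'$, and $N=N'$ on the event $\{J=0\}$. Both inequalities follow by summing over the values of $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:outer}]
Here the constants may depend on $\mu$ and $C_0$. For $n\ge0$ put
\[
N_n=N(1,2^n],\qquad Y_n=1+2^nR_{2^n}^d .
\]
The law of $Y_n$ does not depend on $n$, and its moments are finite by Lemma \ref{lemma:basic} (i).

The children arriving in $(2^n,2^{n+1}]$ have norm at most $2^{-n/d}Y_n$. Lemma \ref{lemma:basic} (ii) therefore gives
\[
N_{n+1}-N_n\le5^d(1+\log_2Y_n)+J_n,
\]
where $J_n$ is the number of points in $B(0,2^{-n/d})\times(2^n,2^{n+1}]$, a Poisson variable with mean $1$. Also $Y_{n+1}\le Y_n'$, where $Y_n'$ is defined as $Y_{n+1}$, but using only the points arriving in $(2^n,2^{n+1}]$. The pair $(J_n,Y_n')$ is independent of $\F_{2^n}$, its law does not depend on $n$, and all moments of $Y_n'$ are finite.

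Put $\theta=\mu+1$ and $\gamma=5^d\theta/\log2>2$. The exponential Markov inequality gives, for $j\ge0$,
\begin{equation}\label{eq:step}
\E\big[Y_{n+1}^{2\gamma}\,\ind\{N_{n+1}-N_n\ge j\}\,\big|\,\F_{2^n}\big]\le C\e^{-\theta j}Y_n^\gamma .
\end{equation}
Since $Y_{n+1}\ge1$, this also holds without the factor $Y_{n+1}^{2\gamma}$. We combine it with
\begin{equation}\label{eq:split}
\ind\{N_{n+1}\ge k\}\le\sum_{j\ge0}\ind\{N_n\ge k-j\}\,\ind\{N_{n+1}-N_n\ge j\}.
\end{equation}

For $k\in\mathbb Z$ define
\[
U_k=\sum_{n\ge0}2^{-n}\,\p\{N_n\ge k\},\qquad W_k=\sum_{n\ge0}2^{-n}\,\E[Y_n^{2\gamma};\ N_n\ge k].
\]
For $k\ge0$ we have $U_k=\E\sum_{n:\,2^n\ge T_k}2^{-n}\le2u_k$, while $U_k=2$ for $k<0$. So $U_k\le C\e^{-\mu k}$ for all $k\in\mathbb Z$. The term $n=0$ of $W_k$ vanishes for $k>0$. To the other terms we apply (\ref{eq:split}), (\ref{eq:step}) and the Cauchy--Schwarz inequality, and obtain
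\[
W_k\le C\e^{-\mu k}+C\sum_{j\ge0}\e^{-\theta j}\sqrt{W_{k-j}U_{k-j}} .
\]
The sequence $(W_k)$ is bounded, so $w_m=\sup_{k\le m}\e^{\mu k}W_k$ is finite. The last display gives $w_m\le C+C\sqrt{w_m}$, uniformly in $m$. Hence $W_k\le C\e^{-\mu k}$ for all $k\in\mathbb Z$.

Finally, let $k\ge1$. If $2^n<T_k\le2^{n+1}$, then $N_{n+1}\ge k$ and $\max\{T_k^{-1},R_{T_k}^d\}\le2^{-n}Y_n$. Thus $b_k\le\sum_n2^{-n}\E[Y_n;\ N_{n+1}\ge k]$, and by the Cauchy--Schwarz inequality
\[
b_k^2\le2U_k\sum_{n\ge0}2^{-n}\,\E[Y_n^2;\ N_{n+1}\ge k].
\]
Using (\ref{eq:split}), (\ref{eq:step}) and $Y_n^{2+\gamma}\le Y_n^{2\gamma}$, we bound the last sum by $C\sum_{j\ge0}\e^{-\theta j}W_{k-j}\le C\e^{-\mu k}$. Since $U_k\le2u_k$, the lemma follows.
\end{proof}

\end{document}
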